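\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{Computing the Participatory Budgeting Core:\\ A Short Proof without Non-Satiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textit{participatory budgeting}, residents divide a shared budget among projects that all of them can use. An outcome is in the \textit{core} if no group would do better by leaving with its share of the money. Fain, Goel, and Munagala showed that a \textit{Lindahl equilibrium}, and with it a core outcome, can be found by convex programming when utilities are scalar separable and non-satiating. Their proof first eliminates the prices from the equilibrium conditions, and then changes variables so that what remains is a gradient condition. We give a shorter proof that needs neither step. We add an integral term to the program of Kroer and Peters for linear utilities, and read the equilibrium off its Lagrangian using the inequality $\log a \le a-1$. Non-satiation is never used, so the theorem extends to strictly increasing concave scalar separable utilities in general.
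\end{abstract}

\section{Introduction}

A city that puts part of its budget to a vote must turn many individual preferences into a single spending plan. A natural requirement is that every group of residents be served at least as well as it could serve itself with its share of the money. Fain, Goel, and Munagala~\cite{FGM} proposed this requirement for participatory budgeting, and their main theorem says that it can be met by solving a convex program. In this note we give a simpler proof of that theorem.

\paragraph{Model of Fairness:}
A budget $B>0$ is to be divided among $k$ projects on behalf of $n$ voters. We index voters by $i$ and projects by $j$. An \textit{allocation} is a vector $\bx \ge 0$ of funding levels with $\|\bx\|_1 \le B$, and voter $i$ evaluates it by a utility function $U_i$.

\begin{definition}
A nonempty set $S$ of voters \textbf{blocks} an allocation $\bx$ if some $\by \ge 0$ with $\|\by\|_1 \le |S|B/n$ has $U_i(\by) > U_i(\bx)$ for all $i \in S$. The \textbf{core} consists of the allocations that no set blocks.
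\end{definition}

\subsection{Utility Functions}
\label{sec:utility}

As in~\cite{FGM}, utilities are {\sc Scalar Separable}:
$$U_i(\bx) = \sum_j u_{ij} f_j(x_j), \qquad u_{ij} \ge 0 .$$
Throughout, each $f_j : [0,\infty) \to \mathbb{R}$ is continuous, concave, strictly increasing, and differentiable on $(0,\infty)$. Voter $i$ \textit{values} project $j$ if $u_{ij}>0$. We assume that each voter values some project and each project is valued by some voter.\footnote{A voter who values nothing can be given zero prices and left out; the formulas of~\cite{FGM} exclude her as well. A project that nobody values can be given no money and zero prices. No equilibrium funds it, since some voter would pay for it and would rather spend that money elsewhere.}

The theorem of~\cite{FGM} has one more hypothesis: each $f_j$ must be {\sc Non-satiating}, meaning that $t f_j'(t)$ is increasing and vanishes at $0$. This holds for $t^{\rho}$ with $0<\rho\le 1$, and fails for $1-e^{-t}$ and $t/(1+t)$. We do not assume it.

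\subsection{From Lindahl Prices to the Core}

The route to the core goes through a market in which each voter faces her own prices.

\begin{definition}
\label{def:lindahl}
A vector $\bx \ge 0$ and price vectors $\bp_1,\dots,\bp_n \ge 0$ form a \textbf{Lindahl equilibrium} if:
\begin{enumerate}
\item for each voter $i$, $\bx$ is a maximizer of $U_i$ on $\{\by \ge 0 : \bp_i \cdot \by \le B/n\}$; and
\item $\bx$ is a maximizer of the profit $\sum_i \bp_i \cdot \by - \|\by\|_1$ on $\{\by \ge 0\}$.
\end{enumerate}
\end{definition}

Foley~\cite{Foley} proved the existence of such equilibria by a fixed point argument, and showed that they lie in the core. We will not need to cite either fact.

\subsection{Our Results}

In Section~\ref{sec:main}, we write down an explicit convex program whose optimal solutions give exactly the Lindahl equilibrium allocations. Restricted to {\sc Non-satiating} utilities, this is the main theorem of~\cite{FGM} (Theorem~2.2 there).

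The original proof has three stages. It derives the optimality conditions of the $n$ voters and of the producer, and eliminates prices and multipliers from them. It then substitutes $z_j = x_j f_j'(x_j)$, inverts this map, and builds a potential from the inverse. Finally, it matches the first-order conditions of the potential with the system from the first stage. Existence and core membership are taken from Foley.

Our proof (Theorem~\ref{thm:main}) rewrites a single Lagrangian in a form whose maximizers can be seen by inspection. It uses no prior characterization of equilibria and no inverse function, and it treats funded and unfunded projects alike. Existence follows from compactness, and core membership takes one line. Non-satiation was needed in~\cite{FGM} to invert the substitution, and it disappears along with the substitution. The cost is that our program has up to $nk$ variables, where theirs has $k$.

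\subsection{Related Work}

The closest work is that of Kroer and Peters~\cite{KP}. For linear utilities, with or without funding caps, they introduced a program over the voters' contributions that resembles Shmyrev's program for Fisher markets~\cite{Shmyrev}. They also obtained approximate core solutions for separable piecewise-linear concave utilities. Our variables and our entropy term are theirs: when $f_j(t)=t$, our program is their uncapped one. Akta\c{s} and Kroer~\cite[Lemma~3.1]{AK} optimize the Lagrangian of the linear program of contributions one project at a time by Gibbs' inequality, as we do below. What we add is the term $\int \log f_j'$, together with the observation that it carries this argument over to nonlinear $f_j$ while keeping the prices linear. This term is a continuous analogue of the one that Birnbaum, Devanur, and Xiao~\cite{BDX} use for spending constraint utilities in Fisher markets. Describing an equilibrium by welfare weights goes back to Negishi~\cite{Negishi}, and the one-line core argument is Foley's.

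Tao and Zheng~\cite{TZ} give convex programs for homogeneous utilities through a duality with Fisher markets, and Tao, Xing, and Zheng~\cite{TXZ} extend these to convex production costs. {\sc Scalar Separable} utilities need not be homogeneous, and we know of no earlier proof of the theorem of~\cite{FGM} for the whole {\sc Non-satiating} class other than the original.

\subsection{Roadmap}

Section~\ref{sec:program} states the program, and Section~\ref{sec:computation} proves that it computes an equilibrium. Section~\ref{sec:char} shows that every equilibrium allocation arises this way. Appendix~\ref{sec:approx} treats approximate solutions.

\section{Scalar Separable Utilities: Computation and Characterization}
\label{sec:main}

The only outside result used in this section is the Lagrange multiplier rule for linear constraints~\cite[Theorem~28.2]{Rockafellar}.

\begin{fact}
\label{fact:lagrange}
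Let $g$ be a real-valued concave function on $\mathbb{R}^d_{\ge 0}$, and suppose that $A\bz = \mathbf{c}$ has a strictly positive solution. A nonnegative solution maximizes $g$ among all nonnegative solutions if and only if, for some vector $\lambda$, it maximizes $g(\bz) + \lambda \cdot A\bz$ over all of $\mathbb{R}^d_{\ge 0}$.
\end{fact}

\subsection{The Convex Program}
\label{sec:program}

Let $b_{ij} \ge 0$ be the money that voter $i$ puts into project $j$, and write $x_j = \sum_i b_{ij}$. There is a variable $b_{ij}$ only when $u_{ij}>0$; the other entries are zero. The program is
\begin{equation}
\label{eq:program}
\tag{P}
\begin{aligned}
\mbox{Maximize}\quad & \Psi(\bb) = \sum_j \int_0^{x_j} \log f_j'(t)\,dt + \sum_{i,j} b_{ij} \log \frac{u_{ij}x_j}{b_{ij}} \\
\mbox{subject to}\quad & \sum_j b_{ij} = B/n \ \mbox{ for all } i, \qquad \bb \ge 0,
\end{aligned}
\end{equation}
where a term with $b_{ij}=0$ counts as $0$. Since voter $i$ pays the share $b_{ij}/x_j$ of project $j$, her marginal utility per dollar at funding level $t$ is $u_{ij}f_j'(t)x_j/b_{ij}$. The objective adds up the logarithm of this rate over all dollars paid. The integral is often elementary; for $f_j(t)=1-e^{-t}$ it is $-x_j^2/2$.

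\subsection{Computing an Equilibrium}
\label{sec:computation}

\begin{theorem}
\label{thm:main}
Program~\eqref{eq:program} is convex and has an optimal solution. For every optimal $\bb$, the vector $\bx$ is a Lindahl equilibrium allocation and lies in the core.
\end{theorem}

\begin{proof}
Each $f_j'$ is positive and non-increasing. So the integrals are concave in $x_j$, and they are finite because $\log f_j'(x_j) \le \log f_j'(t) \le f_j'(t)$ for $0<t\le x_j$. The function $b\log(x/b)$, the perspective of the logarithm, is concave and continuous on $0 \le b \le x$. Hence $\Psi$ is concave and continuous, and attains its maximum on the feasible polytope.

For any weights $w_i>0$, set
$$ v_j = \sum_i w_i u_{ij} \qquad\mbox{and}\qquad p_{ij} = \frac{w_i u_{ij}}{v_j}, \qquad\mbox{so that}\quad \sum_i p_{ij} = 1 .$$
Substituting $w_i u_{ij} = v_j p_{ij}$, the Lagrangian $L(\bb) = \Psi(\bb) + \sum_{i,j} b_{ij}\log w_i$ becomes
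\begin{equation}
\label{eq:lagrangian}
L(\bb) = \sum_j \int_0^{x_j} \log\big(v_j f_j'(t)\big)\,dt + \sum_{i,j} b_{ij} \log \frac{p_{ij}x_j}{b_{ij}} .
\end{equation}
By $\log a \le a-1$, the last sum is at most $\sum_{i,j}(p_{ij}x_j - b_{ij}) = 0$, with equality exactly when $b_{ij} = p_{ij}x_j$ for all $i,j$. This split is available for every $\bx \ge 0$. The $j$th integral is largest exactly when $v_j f_j' \ge 1$ to the left of $x_j$ and $v_j f_j' \le 1$ to its right, that is, when $x_j$ maximizes $v_j f_j(t)-t$. So $\bb$ maximizes $L$ over all $\bb \ge 0$ if and only if, for all $i$ and $j$,
\begin{equation}
\label{eq:star}
b_{ij} = p_{ij}x_j \qquad\mbox{and}\qquad x_j \in \arg\max_{t \ge 0}\ \big(v_j f_j(t) - t\big) .
\end{equation}

Now let $\bb$ be optimal. By Fact~\ref{fact:lagrange}, with the multipliers written as $\log w_i$, it satisfies~\eqref{eq:star} for some weights. Thus $\bp_i \cdot \bx = \sum_j b_{ij} = B/n$, and for every $\by \ge 0$,
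$$ w_i\big(U_i(\by) - U_i(\bx)\big) = \sum_j p_{ij}\, v_j\big(f_j(y_j) - f_j(x_j)\big) \le \sum_j p_{ij}(y_j - x_j) = \bp_i\cdot\by - \frac{B}{n} .$$
So voter $i$ can afford $\bx$ and cannot afford anything she prefers to it. The profit is identically zero because $\sum_i p_{ij}=1$. This is a Lindahl equilibrium. Finally, $\|\bx\|_1 = B$, and if everyone in a nonempty set $S$ strictly prefers $\by$, then $\|\by\|_1 \ge \sum_{i \in S}\bp_i\cdot\by > |S|B/n$. Hence $\bx$ is in the core.
\end{proof}

\subsection{Characterization}
\label{sec:char}

Theorem~\ref{thm:main} is all that is needed to compute an equilibrium. We now check that the program misses none.

\begin{theorem}
\label{thm:converse}
If $\bx$ and prices $\bq_1,\dots,\bq_n$ form a Lindahl equilibrium, then $b_{ij} = q_{ij}x_j$ is an optimal solution of~\eqref{eq:program} with $\sum_i b_{ij} = x_j$.
\end{theorem}

\begin{proof}
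Each $U_i$ is strictly increasing in some coordinate. Therefore $\bq_i\cdot\bx = B/n$, and the multiplier that Fact~\ref{fact:lagrange} gives for this constraint is negative. Writing it as $-1/w_i$, we find that $\bx$ maximizes $w_iU_i(\by) - \bq_i\cdot\by$ over $\by \ge 0$. Adding these $n$ functions to the profit shows that $\bx$ maximizes $\sum_j (v_jf_j(y_j) - y_j)$. When $x_j>0$, differentiating in coordinate $j$ gives $q_{ij} = w_iu_{ij}f_j'(x_j)$ and $v_jf_j'(x_j)=1$, so $q_{ij}=p_{ij}$. Thus $\bb$ is feasible, has column sums $x_j$, and satisfies~\eqref{eq:star}. By Fact~\ref{fact:lagrange}, it is optimal.
\end{proof}

The price-free characterization from which the original proof starts~\cite[Theorem~2.1]{FGM} now follows as well. Below, $f_j'(0)$ is the right derivative, and $x_mf_m'(x_m)$ is read as $0$ when $x_m=0$.

\begin{corollary}
A vector $\bx \ge 0$ is a Lindahl equilibrium allocation if and only if the denominators below are positive and, for every $j$,
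$$ \sum_i \frac{u_{ij}f_j'(x_j)}{\sum_m u_{im}x_mf_m'(x_m)} \le \frac{n}{B}, \qquad\mbox{with equality if } x_j>0 .$$
\end{corollary}

\begin{proof}
By the two theorems and~\eqref{eq:star}, $\bx$ is an equilibrium allocation exactly when some positive weights satisfy (a) $v_jf_j'(x_j)\le 1$ for all $j$, with equality if $x_j>0$, and (b) $\bp_i\cdot\bx = B/n$ for all $i$. Given (a), condition (b) reads $w_i\sum_m u_{im}x_mf_m'(x_m) = B/n$. Solve for $w_i$ and substitute into (a).
\end{proof}

The last equation also recovers the weights, and hence the prices, from $\bx$ alone.

\section{Conclusion}

With {\sc Scalar Separable} utilities, if each voter pays for a project in proportion to her weighted value for it, then all voters want the same amount of it. An equilibrium only requires weights under which everyone pays $B/n$, and these are the exponentiated multipliers of~\eqref{eq:program}. Fain, Goel, and Munagala asked whether equilibria can be computed efficiently without non-satiation. Kroer and Peters answered this for capped linear utilities, and the argument above does so for the utilities of Section~\ref{sec:utility}, in the approximate sense of Appendix~\ref{sec:approx}. Two questions remain. Is there an equally explicit program for these utilities with only $k$ variables? And how much can $f_j$ vary from voter to voter before the set of equilibrium allocations stops being convex?

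\section*{Appendix}
\appendix

\section{Approximate Solutions}
\label{sec:approx}

A solver returns only a near-optimal point. We show that such a point gives an approximate core solution in the sense of~\cite[Theorem~A.1]{FGM}. The hypothesis there is that the equilibrium conditions hold approximately; we need only a small gap in the objective. Nothing in Section~\ref{sec:main} depends on this appendix.

\begin{theorem}
Let $0<\epsilon\le 1$, $\delta = \epsilon^2B/(32k)$, and $\eta = \epsilon B/(4k)$. Let $\bb$ be feasible for~\eqref{eq:program} and within $\delta$ of the optimal value, and set $\hat{x}_j = x_j+\eta$. Then:
\begin{enumerate}
\item $\|\hat{\bx}\|_1 = (1+\epsilon/4)B$; and
\item if everyone in a nonempty set $S$ strictly prefers $\by \ge 0$ to $\hat{\bx}$, then $\|\by\|_1 > (|S|/n-\epsilon)B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part holds because $\|\bx\|_1=B$. For the second, take the weights of an exact optimum. Since $L-\Psi$ is constant on the feasible set, $L(\bb)$ is within $\delta$ of the maximum of $L$. So in~\eqref{eq:lagrangian}, the last sum is at least $-\delta$, and each integral is within $\delta$ of its own maximum.

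Pinsker's inequality~\cite[Lemma~11.6.1]{CT} states that $\sum_\ell P_\ell\log(P_\ell/Q_\ell) \ge \frac12\|P-Q\|_1^2$ for probability vectors $P$ and $Q$. Applied to $(b_{ij}/B)$ and $(p_{ij}x_j/B)$, it gives $\sum_{i,j}|b_{ij}-p_{ij}x_j| \le \sqrt{2B\delta} \le \epsilon B/4$. Hence
\begin{equation}
\label{eq:pay}
\sum_{i\in S}\bp_i\cdot\bx \ \ge\ \frac{|S|B}{n} - \frac{\epsilon B}{4}.
\end{equation}

Moving $x_j$ by $\eta$ in either direction raises the $j$th integral by at most $\delta$, and $\delta/\eta=\epsilon/8$. As $f_j'$ is non-increasing, we get $v_jf_j' \le e^{\epsilon/8} \le 1+\epsilon/4$ to the right of $x_j+\eta$, and $v_jf_j' \ge e^{-\epsilon/8} \ge 1-\epsilon/4$ to the left of $x_j-\eta$. It follows that
$$ v_j\big(f_j(y_j)-f_j(\hat{x}_j)\big) \le (y_j-x_j) + \frac{\epsilon}{4}|y_j-x_j| + \eta .$$
Indeed, if $|y_j-x_j|\le\eta$, the left side is at most $0$ and the right side is at least $0$. Otherwise, integrate the relevant bound on $v_jf_j'$ and use that $f_j$ is increasing.

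We may assume $\|\by\|_1\le B$, so that $\|\by-\bx\|_1\le 2B$. Multiply the last display by $p_{ij}$ and sum over all $j$ and all $i\in S$. The left side becomes $\sum_{i\in S}w_i(U_i(\by)-U_i(\hat{\bx}))$, which is positive. Using $\sum_{i\in S}p_{ij}\le 1$ and~\eqref{eq:pay} on the right side,
$$ 0 < \|\by\|_1 - \frac{|S|B}{n} + \frac{\epsilon B}{4} + \frac{\epsilon B}{2} + k\eta = \|\by\|_1 - \left(\frac{|S|}{n}-\epsilon\right)B . \qedhere$$
\end{proof}

As in~\cite{FGM}, a running time bound presumes that the one-variable functions in the objective can be evaluated. The feasible set of~\eqref{eq:program} is a product of simplices. The ellipsoid method~\cite[Section~2.2]{Bubeck} therefore reaches accuracy $\delta$ with a number of evaluations of $\Psi$ and its gradient that is polynomial in $nk$ and $\log(2+V/\delta)$, where $V$ is the maximum of $|\Psi|$ on that set.

\end{document}
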